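\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\O}{\mathcal O}
\newcommand{\G}{\mathcal G^{\mathcal O}}

\title{Fusion, fission and class sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Conant's theorem that the fusion operations on the
graph complex of a cyclic operad square to zero and anticommute. The
operations are written in terms of permutations of half-edges, and the
theorem is deduced from $\partial^2=0$ and the fact that the sum of all
$n$-cycles is central. The same computation applies to fission. It also
shows that the resulting uncountable families of $Lie_\infty$ and
$co$-$Lie_\infty$ structures fall into at most countably many isomorphism
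classes.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich \cite{kontsevich} introduced three complexes of graphs which link
the homology of certain infinite dimensional Lie algebras to low dimensional
topology. By work of Getzler and Kapranov \cite{gk} and of Markl
\cite{markl}, there is such a complex $(\G,\partial)$ for every cyclic operad
$\O$. Conant and Vogtmann \cite{cv} found a bracket and a cobracket in the
commutative case, and Conant \cite{conant} extended these, for every $\O$, to
two sequences of operations
$$\phi_n\colon S^n\G\to\G,\qquad \theta_n\colon P\G\to S^nP\G,$$
called \emph{fusion} and \emph{fission}. Here $P\G$ is the span of the
connected graphs. Each operation reconnects $n$ edges along a $2n$-gon and
then contracts one of the new edges. Conant's main theorem says that the
$\phi_n$, regarded as coderivations, square to zero and anticommute
(Theorem~\ref{fusion}). The same holds for the $\theta_n$, regarded as
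derivations (Theorem~\ref{fission}). Thus every set of positive integers
gives a $Lie_\infty$ structure, as in the string topology of Chas and
Sullivan \cite{cs}.

The only earlier proof we know for all $n$ is the one in \cite{conant}. It
expands $\phi_i\phi_j$ as a sum over two polygons and two contracted edges,
and separates the terms according to whether the polygons meet. When they do,
the terms are encoded by polygons carrying an arc and two marked vertices,
and these configurations are matched by a symmetry. In both cases one has to
check that matched terms have opposite orientations. The treatments of the
binary operations in \cite{cv} and by Gan \cite{gan} also cancel doubly
contracted graphs in pairs.

Our proof does not expand $\phi_i\phi_j$. Up to a constant, both $\phi_n$
and $\theta_n$ have the form
$$d_n=\sum_h c_hX_h^{n-1},$$
where $c_h$ contracts the edge containing the half-edge $h$, and $X_h$ is
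given by the sum of the transpositions moving $h$. Let $m_j$ be given by half
the sum of all $j$-cycles. A class sum is central, so $m_j$ commutes with
$X_h$. It fails to commute with $c_h$ only because of the cycles which meet
the contracted edge, and these contribute $c_hX_h^{j-1}$. Hence
$$[d_i,m_j]=d_{i+j-1}.$$
Since $d_1=2\partial$, the theorem now follows from $\partial^2=0$ and the
Jacobi identity. There are no configurations to classify, and no orientations
of double contractions to compare beyond the usual proof that
$\partial^2=0$.

This one identity also shows that the operations vanish on homology, and that
the structure attached to a set of integers depends, up to isomorphism, only
on the least element of the set (Theorem~\ref{conj}). We use the definitions
of \cite{conant}, but none of its results. The bialgebra compatibility of
$\phi_2$ and $\theta_2$, which \cite{conant} takes over from \cite{cv}, is a
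separate statement and is not discussed here.

\medskip
{\bf Acknowledgements:} Several ingredients are borrowed. Up to a constant,
the fusion operator $m_j$ is Conant's homotopy $\mu_j$, and the case $i=1$ of
the identity above is stated in the proof of \cite[Proposition 1]{conant}.
The $X_h$ are modelled on Jucys--Murphy elements \cite{jucys,murphy}, and
keeping only the leading terms of products of permutations goes back to
Farahat and Higman \cite{fh}. The closing use of the Jacobi identity and the
exponentiation in Section~\ref{sec:conj} follow a pattern familiar from
Koszul brackets; see Fiorenza and Manetti \cite[\S\S1--2]{fm}.

\section{Cyclic operads and graphs}

We work over a field of characteristic zero. Brackets of operators are graded
commutators. A cyclic operad $\O$ assigns a vector space $\O((v))$ to a
finite set $v$. For $a\in u$ and $b\in v$ it provides a composition
$$\O((u))\otimes\O((v))\to\O((u\sqcup v\setminus\{a,b\})),$$
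and these compositions are symmetric, associative and natural under
bijections.

A \emph{graph} is a finite set of half-edges with two partitions, one into
\emph{vertices} of size at least $3$ and one into \emph{edges}
$\{h,\bar h\}$ of size $2$. Every vertex $v$ carries a label in $\O((v))$.

\begin{definition}
An \emph{orientation} of a graph is given by a list of its vertices and a
list of its half-edges. Transposing two entries of either list reverses the
orientation.
\end{definition}

In \cite{conant} one orders the vertices and directs the edges. To convert
this to our form, list the edges one after another, each with its initial
half first. The order of the edges is immaterial; compare
\cite[\S2.3.1]{cv2}. The advantage of the two lists is that they make no
reference to the edges.

\subsection{Chain complexes}
The space $\G$ is spanned by isomorphism classes of oriented labelled graphs,
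multilinearly in the labels, with reversal of orientation acting as $-1$. It
is graded by the number of vertices. Disjoint union, with concatenation of
lists, is a graded commutative product.

In order to speak of an individual half-edge, we name the half-edges of each
graph by distinct integers and compute \emph{before} passing to isomorphism
classes. The operators $\partial$, $d_n$ and $m_n$ below commute with
renaming, so identities among them descend to isomorphism classes.

Suppose that $h$ and $\bar h$ lie at different vertices $u$ and $v$ of $G$.
Reorder the lists, with the appropriate sign, so that they begin with $u$ and
with $h,\bar h$. Erase these three entries, and replace $v$ by the vertex
$u\sqcup v\setminus\{h,\bar h\}$ with the composite label. The result is the
\emph{contraction} $c_hG$, and it equals $c_{\bar h}G$. Put $c_hG=0$ if $h$
lies on a loop or is not a half-edge of $G$. The boundary operator is
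$$\partial=\tfrac12\sum_h c_h .$$

We recall why $\partial^2=0$. If two edges do not form a forest, contracting
both gives zero in either order. Otherwise choose half-edges $h,k$ on them,
each at a vertex which is not on the other edge. Then $c_hc_k$ and $c_kc_h$
produce the same labelled graph, but erase these two vertices in opposite
orders, so they cancel.

\subsection{Polygons}
If $\sigma$ is a permutation of the half-edges of $G$, let $\sigma G$ be the
graph in which each edge $\{a,b\}$ is replaced by $\{\sigma a,\sigma b\}$.
The vertices, the labels and the two lists are left alone. Then
$\sigma(\tau G)=(\sigma\tau)G$. The definition of $c_h$ involves only one
edge, so
\begin{equation}\label{away}
c_h(\sigma G)=\sigma(c_hG)\qquad\text{if $\sigma$ fixes $h$ and $\bar h$.}
\end{equation}

Let $a_1,\dots,a_n$ lie on distinct edges of $G$, with indices read modulo
$n$. Conant's operation of \emph{attaching a $2n$-gon} replaces the directed
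edges $a_r\to\bar a_r$ by the directed edges $a_{r+1}\to\bar a_r$. Call the
result $G\langle a_1,\dots,a_n\rangle$. Both the edges and the list of
half-edges have been changed by the cycle $(a_1\cdots a_n)$, so
\begin{equation}\label{polygon}
G\langle a_1,\dots,a_n\rangle=(-1)^{n-1}(a_1\cdots a_n)G.
\end{equation}
Reading the polygon backwards produces the same edges:
\begin{equation}\label{back}
(a_1\cdots a_n)G=(\bar a_n\cdots\bar a_1)G.
\end{equation}

\section{Fusion}

The fusion of $n$ graphs is
$$\phi_n(G_1\odot\cdots\odot G_n)
=\sum c_{a_1}\big((G_1\cdots G_n)\langle a_1,\dots,a_n\rangle\big),$$
summed over all tuples consisting of one half-edge from each $G_r$, in any
order. (In \cite{conant} the new edge at $a_2$ is contracted; rotating the
tuple shows that the sum is the same. Each edge has two directions, so
$\phi_1=2\partial$. Rescaling the $\phi_n$ has no effect on
Theorem~\ref{fusion}.) As a coderivation of the graded symmetric coalgebra
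$S\G$, the map $\phi_n$ fuses $n$ factors of a product in all possible ways
and keeps the others.

\begin{theorem}[Conant]\label{fusion}
For all $i,j\geq1$ we have $\phi_i^2=0$ and $\phi_i\phi_j+\phi_j\phi_i=0$ on
$S\G$.
\end{theorem}

\begin{corollary}
For every set $I$ of positive integers, $\phi_I=\sum_{i\in I}\phi_i$ has
square zero.
\end{corollary}

Regard $G_1\odot\cdots\odot G_k$ as the single graph $G=G_1\cdots G_k$,
together with its division into \emph{factors}. The Koszul signs of $S\G$ are
then the signs for reordering the list of vertices, and need no further
attention.

Call a cyclic permutation $\sigma=(a_1\cdots a_n)$ of half-edges, with
$n\geq2$, \emph{tight} for $G$ if its entries lie in $n$ different factors.
In that case let $\hat\sigma G$ be $\sigma G$ with these factors merged into
one. Otherwise put $\hat\sigma G=0$. Define
\begin{equation}\label{ops}
X_h=\sum_{a\neq h}\widehat{(h\,a)},\qquad
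m_n=\frac12\sum_{n\text{-cycles }\sigma}\hat\sigma,\qquad
d_n=\sum_hc_hX_h^{n-1},
\end{equation}
where $n\geq2$ for $m_n$ and $n\geq1$ for $d_n$. The operators $X_h$ and
$m_n$ are even, while $c_h$ and $d_n$ are odd.

\begin{lemma}\label{rules}
For $n\geq2$ and every $h$:
\begin{itemize}
\item[a)] $X_h^{n-1}$ is the sum of $\hat\sigma$ over the $n$-cycles $\sigma$
containing $h$;
\item[b)] $[X_h,m_n]=0$;
\item[c)] $[c_h,m_n]=c_hX_h^{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) A term $\widehat{(h\,a_n)}\cdots\widehat{(h\,a_2)}G$ survives exactly when
$h,a_2,\dots,a_n$ lie in different factors of $G$. It then merges these
factors, and $(h\,a_n)\cdots(h\,a_2)=(h\,a_2\cdots a_n)$.

b) For a transposition $t=(a\,b)$ and an $n$-cycle $\sigma$ we have
\begin{equation}\label{central}
\hat t\,\hat\sigma=\widehat{t\sigma t}\;\hat t .
\end{equation}
Indeed, both sides apply the permutation $t\sigma$. Both call for the same
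factors to be merged, since $a$ and $b$ end up together in any case. Each
survives exactly when this merging lowers the number of factors by $n$, the
largest possible amount. Summing over $\sigma$ gives $[\hat t,m_n]=0$.

c) Let $\{h,\bar h\}$ be an edge of $G$. Contraction does not affect the
tightness of a cycle avoiding $h$ and $\bar h$, so by \eqref{away} these
cycles contribute exactly $m_nc_hG$ to $c_hm_nG$. Every other tight cycle
contains just one of $h,\bar h$. By \eqref{back}, those containing $\bar h$
contribute as much as those containing $h$. This cancels the $\frac12$ in
$m_n$, and a) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fusion}]
By \eqref{polygon} and part a), $\phi_n=(-1)^{n-1}d_n$. By parts b) and c),
\begin{equation}\label{key}
[d_i,m_j]=\sum_h[c_h,m_j]\,X_h^{i-1}=d_{i+j-1}\qquad(i\geq1,\ j\geq2).
\end{equation}
In particular $d_n=[d_1,m_n]$ for $n\geq2$. Since $d_1^2=4\partial^2=0$, it
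follows that $[d_1,d_n]=0$ for all $n\geq1$. For $j\geq2$ the Jacobi identity
now gives
$$[d_i,d_j]=[d_i,[d_1,m_j]]=[[d_i,d_1],m_j]-[d_1,d_{i+j-1}]=0 .$$
So $d_id_j+d_jd_i=0$ for all $i$ and $j$, and $i=j$ gives $d_i^2=0$.
\end{proof}

\begin{proposition}[Conant]
For $n\geq2$, the map $\phi_n$ is canonically null-homotopic.
\end{proposition}

\begin{proof}
By \eqref{key}, $\phi_n=2(-1)^{n-1}[\partial,m_n]$.
\end{proof}

\section{Fission}

Disjoint union identifies $S(P\G)$ with $\G$.

\begin{definition}
The fission of a connected graph $G$ into $n$ pieces is
$$\theta_nG=\tfrac12\sum c_{a_1}\big(G\langle a_1,\dots,a_n\rangle\big),$$
summed over the tuples of half-edges on distinct edges for which
$G\langle a_1,\dots,a_n\rangle$ has $n$ components. On products of connected
graphs, $\theta_n$ acts as a derivation.
\end{definition}

\begin{theorem}[Conant]\label{fission}
For all $i,j\geq1$ we have $\theta_i^2=0$ and
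$\theta_i\theta_j+\theta_j\theta_i=0$ on $S(P\G)$.
\end{theorem}

\begin{proof}
Only the meaning of ``tight'' changes. Call an $n$-cycle $\sigma$ tight for
$G$ if $\sigma G$ has $n-1$ more components than $G$. Put
$\hat\sigma G=\sigma G$ in that case and $\hat\sigma G=0$ otherwise, and
define $X_h,m_n,d_n$ by \eqref{ops}.

Suppose a permutation $\pi$ fixes every half-edge outside a nonempty set $A$.
The components not meeting $A$ are the same in $G$ and in $\pi G$. At least
one component of $G$ meets $A$, and at most $|A|$ components of $\pi G$ do.
So the numbers of components satisfy
\begin{equation}\label{count}
b_0(\pi G)-b_0(G)\leq|A|-1,
\end{equation}
with equality exactly when $A$ meets one component of $G$ and $|A|$
components of $\pi G$. In that case $A$ contains no edge of $\pi G$, and
hence no edge of $G$, because $\pi A=A$. Thus the tight $n$-cycles are those
whose entries lie on distinct edges of one component, and which break it into
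$n$ pieces. These are the cycles that occur in $\theta_n$.

We check Lemma~\ref{rules}. By \eqref{count} an $n$-cycle adds at most $n-1$
components, so a product of operators $\hat\sigma$ survives exactly when the
total gain is the sum of these bounds. In a) the gain must be $n-1$. By
\eqref{count} this forces $h,a_2,\dots,a_n$ to be distinct, and it then says
that $(h\,a_2\cdots a_n)$ is tight. In b), both sides of \eqref{central} send
$G$ to $t\sigma G$ if the gain is $n$, and to zero otherwise. The proof of c)
is unchanged, since contraction preserves the number of components.

Now $\theta_n=\frac12(-1)^{n-1}d_n$ by \eqref{polygon} and a). Equation
\eqref{key} and the relations $[d_i,d_j]=0$ follow from the lemma as before.
\end{proof}

\begin{corollary}
For every set $I$ of positive integers, $\theta_I=\sum_{i\in I}\theta_i$ has
square zero.
\end{corollary}

\begin{proposition}[Conant]
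For $n\geq2$, the map $\theta_n$ is canonically null-homotopic.
\end{proposition}

\begin{proof}
By \eqref{key}, $\theta_n=(-1)^{n-1}[\partial,m_n]$.
\end{proof}

\section{Conjugacy}\label{sec:conj}

Equation \eqref{key} says more than the two theorems, since it can be
exponentiated.

\begin{theorem}\label{conj}
Let $I$ be a set of positive integers with least element $k$. Then $\phi_I$
is conjugate to $\phi_k$ by a coalgebra automorphism of $S\G$, and $\theta_I$
is conjugate to $\theta_k$ by an algebra automorphism of $S(P\G)$. Both
automorphisms have the identity as their linear part. In particular, if
$1\in I$ then both structures are isomorphic to abelian ones.
\end{theorem}

\begin{proof}
For a power series $f$ put $d(f)=\sum_hc_hf(X_h)$. Write
$$\sum_{i\in I}(-z)^{i-1}=(-z)^{k-1}e^{g},\qquad
g=\sum_{j\geq2}g_jz^{j-1},$$
and set $m=\sum_{j\geq2}g_jm_j$. For fusion, $m$ is a coderivation of degree
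zero which lowers the number of factors. For fission, it is a derivation
which raises the number of components and preserves the number of vertices.
In either case all our series are finite on each graph, and $e^m$ is an
automorphism whose linear part is the identity. By \eqref{key} we have
$[d(f),m]=d(fg)$, and therefore
$$e^{-m}d(f)\,e^{m}=\sum_{r\geq0}\frac{d(fg^r)}{r!}=d(fe^g).$$
Take $f=(-z)^{k-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cs} M. Chas and D. Sullivan, \emph{String topology},
arXiv:math/9911159.

\bibitem{conant} J. Conant, \emph{Fusion and fission in graph complexes},
Pacific J. Math. \textbf{209} (2003), 219--230; arXiv:math/0208093.

\bibitem{cv} J. Conant and K. Vogtmann, \emph{Infinitesimal operations on
complexes of graphs}, Math. Ann. \textbf{327} (2003), 545--573.

\bibitem{cv2} J. Conant and K. Vogtmann, \emph{On a theorem of Kontsevich},
Algebr. Geom. Topol. \textbf{3} (2003), 1167--1224.

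\bibitem{fh} H. K. Farahat and G. Higman, \emph{The centres of symmetric
group rings}, Proc. Roy. Soc. London Ser. A \textbf{250} (1959), 212--221.

\bibitem{fm} D. Fiorenza and M. Manetti, \emph{Formality of Koszul brackets
and deformations of holomorphic Poisson manifolds}, arXiv:1109.4309.

\bibitem{gan} W. L. Gan, \emph{On a theorem of Conant--Vogtmann},
arXiv:math/0404173.

\bibitem{gk} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio
Math. \textbf{110} (1998), 65--126.

\bibitem{jucys} A.-A. A. Jucys, \emph{Symmetric polynomials and the center of
the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{kontsevich} M. Kontsevich, \emph{Formal (non)commutative symplectic
geometry}, The Gelfand Mathematical Seminars, 1990--1992, Birkh\"auser,
Boston, 1993, 173--187.

\bibitem{markl} M. Markl, \emph{Cyclic operads and homology of graph
complexes}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{59} (1999), 161--170.

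\bibitem{murphy} G. E. Murphy, \emph{A new construction of Young's seminormal
representation of the symmetric groups}, J. Algebra \textbf{69} (1981),
287--297.

\end{thebibliography}

\end{document}
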